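\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{enumitem}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\fp}{\textsf{\textup{FP}}\xspace}
\newcommand{\nump}{\textsf{\textup{\#P}}\xspace}
\newcommand{\numpc}{\textsf{\textup{\#P}}-complete\xspace}
\newcommand{\numcsp}{\textsf{\textup{\#CSP}}\xspace}
\newcommand{\ncsp}[1]{\textsf{\textup{\#CSP}}(#1)}
\newcommand{\npart}[1]{\textsf{\textup{\#Part}}(#1)}
\newcommand{\nstar}[1]{\textsf{\textup{\#Star}}(#1)}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bK}{\mathbf{K}}
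\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Zadm}{Z_{\mathrm{adm}}}

\title{An Effective Dichotomy for Counting\\ Matrix Partitions of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent G\"obel, Goldberg, McQuillan, Richerby and Yamakami (2015) gave a dichotomy for counting list matrix partitions of graphs. Such a problem is specified by a fixed symmetric matrix $M$ over $\set{0,1,*}$, which says which parts of a vertex partition must be completely joined, which must have no edges between them, and which are unconstrained. For the basic problem, where the vertices have no lists, a classification was known only for matrices of order at most four. Dyer, Goldberg and Richerby (2016) conjectured that there is a dichotomy for all orders and, more precisely, that lists never change the complexity. We settle both conjectures. For every $M$, counting $M$-partitions is either in polynomial time (\fp) or is \numpc, and it is decidable which. This remains true if lists from any fixed collection are allowed. The criterion is that finitely many constraint languages derived from $M$ are \emph{strongly balanced}, in the sense of Dyer and Richerby. The algorithm rests on a covering of the partitions by polynomially many sets, which we call \emph{phases}, with bounded overlap. The second conjecture is true for matrices of order at most five and, unless $\fp=\nump$, is false for every larger order.
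\end{abstract}

\section{Introduction}

Many questions in structural graph theory ask for a division of the vertices into a fixed number of parts, with prescribed connections within and between the parts. Feder, Hell, Klein and Motwani~\cite{FHKM03} gave these questions a common form. Fix a finite set $D$ of colours and a symmetric matrix $M\in\set{0,1,*}^{D\times D}$. An \emph{$M$-partition} of a graph is a colouring of its vertices such that two distinct vertices with colours $a$ and $b$ are adjacent if $M_{ab}=1$ and are non-adjacent if $M_{ab}=0$. The entry $*$ imposes no condition.

For example, the matrices
\begin{equation*}
\begin{bmatrix}0&*&*\\ *&0&*\\ *&*&0\end{bmatrix},\qquad
\begin{bmatrix}0&*\\ *&*\end{bmatrix},\qquad
\begin{bmatrix}0&*\\ *&1\end{bmatrix}
\end{equation*}
describe, respectively, proper 3-colourings, independent sets, and partitions into an independent set and a clique. Matrices with no $1$ give exactly the graph homomorphism problems. Matrices containing both $0$ and $1$ are needed to describe structures such as clique cutsets, homogeneous sets and skew partitions~\cite{FHKM03}.

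We are concerned with counting the $M$-partitions of an input graph. Dyer and Greenhill~\cite{DyeGre00} proved a dichotomy when $M$ has no $1$, and complementation gives the case where it has no $0$. Hell, Hermann and Nevisi~\cite{HHN12} began the study of the general problem and classified the matrices of order at most three. G\"obel, Goldberg, McQuillan, Richerby and Yamakami~\cite{GGMRY15} classified all matrices for the \emph{list} problem, in which the input may confine each vertex to any subset of $D$. Lists are a powerful aid in proving hardness, and it was not known how to do without them. Dyer, Goldberg and Richerby~\cite{DGR16} dealt with order four by a computer-assisted proof. They conjectured that every matrix gives a problem which is either in \fp or \numpc. They also made the more specific conjecture that, for every matrix, the problems with and without lists have the same complexity. To our knowledge, both conjectures have remained open.

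The counting constraint satisfaction problem (\numcsp) is much better understood. Bulatov~\cite{Bulato13} proved a dichotomy for it, and Dyer and Richerby~\cite{DyeRic13} gave a decidable criterion, called \emph{strong balance}. There is now an effective dichotomy even for complex weights~\cite{CaiChe17,LiuMen26}. However, these theorems do not classify matrix partitions. An instance of \numcsp may leave a pair of variables unconstrained, whereas every pair of vertices in a graph is either an edge or a non-edge, and both are constraints. Thus, gadgets cannot be kept from interacting with one another, and the usual reductions fail. This restriction can make a hard language easy. For the third matrix above, the two relations define a \numpc problem, but a graph has only polynomially many partitions.

Our main result is an effective dichotomy for counting $M$-partitions, for every $M$ (Theorem~\ref{thm:main}). This proves the first conjecture of~\cite{DGR16}. The theorem also allows lists from an arbitrary fixed collection, whereas the collections in~\cite{GGMRY15} must be closed under taking subsets. The criterion is strong balance of certain languages which can be read off from $M$.

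We then settle the second conjecture (Theorem~\ref{thm:lists}). It holds up to order five, and the proof needs no computer. At order six, there is a matrix whose partitions can be counted in polynomial time, although its list problem is \numpc. Indeed, every problem in \numcsp can be encoded by a matrix without lists (Theorem~\ref{thm:universal}). So the whole of the strong balance criterion is needed.

\subsection{Our proofs}

Following~\cite{GGMRY15}, call an assignment of lists to the vertices \emph{pure} if no submatrix indexed by two of the lists contains both $0$ and $1$. For such lists, each pair of vertices has a harmless choice of edge or non-edge, so counting is an instance of \numcsp. The algorithm of~\cite{GGMRY15} divides the input into polynomially many pure instances and counts each of them separately.

Without lists, this approach fails, because some of the pieces may be hard although their sum is easy. Linear equations illustrate the difficulty: their solutions are easy to count, but become hard to count if we forbid one value in a suitable domain. We must therefore avoid shrinking the lists unnecessarily. We consider only the pure families of lists which cannot be enlarged, which we call \emph{saturated}, and we ask that each of them gives a strongly balanced language.

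For the algorithm, we define a \emph{phase} to be a maximal set of partitions which fits inside a pure assignment of lists. Strong balance allows us to count the partitions in a phase, or in an intersection of phases. Our main structural result is that each partition belongs to only a bounded number of phases, and that all of these can be reconstructed from that one partition. It depends on rectangularity, the property which also underlies the frames of~\cite{DyeRic13}. We find polynomially many phases that cover all the partitions, and then apply inclusion--exclusion.

For hardness, we first use interpolation to discard the partitions which are not pure. The number that remain is a signed sum of homomorphism counts, one of which is hard. We separate the terms by linear independence, a method which goes back to Lov\'asz~\cite{Lovasz67} and is used for such sums in~\cite{CCD19}. The danger is that the hard term might cancel. We show that this cannot happen if we start from a hard saturated family of greatest size.

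\subsection{Organisation of the paper}

Section~\ref{sec:defs} contains definitions and the results that we quote. In Section~\ref{sec:pure}, we relate pure families of lists to \numcsp. We introduce phases in Section~\ref{sec:phases} and construct a covering by pure instances in Section~\ref{sec:cover}. The dichotomy is proved in Section~\ref{sec:dichotomy}. Section~\ref{sec:lists} compares the problems with and without lists, and Section~\ref{sec:conclusions} gives some open questions.

\section{Definitions and notation}\label{sec:defs}

We write $[k]$ for $\set{1,\dots,k}$. All reductions are polynomial-time Turing reductions, denoted by $\leq$. Input graphs are finite, undirected and simple.

\subsection{Matrices and partitions}

Let $M\in\set{0,1,*}^{D\times D}$ be symmetric and let $q=|D|$. We regard $M$ as fixed. For $e\in\set{0,1}$, a pair of colours $(a,b)$ \emph{permits} $e$ if $M_{ab}\in\set{e,*}$. For distinct vertices $u,v$ of a graph $G$, let $G(u,v)=1$ if they are adjacent and $G(u,v)=0$ otherwise.

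It costs nothing to work in a slightly more general setting. We suppose that $D$ comes with a fixed division into nonempty \emph{palettes}, and that the input assigns a palette to each vertex. An \emph{$M$-partition} of $G$ is a map $\sigma$ which gives each vertex a colour from its palette, such that $(\sigma(u),\sigma(v))$ permits $G(u,v)$ whenever $u\neq v$. It need not use every colour. The problem of counting these maps is $\npart{M}$, and it is clearly in \nump.

The problem without lists is the case of a single palette. To allow lists from a collection $\cA$ of nonempty subsets of $D$, we use the colours $(A,a)$ with $a\in A\in\cA$, take one palette for each $A$, and give the pair $((A,a),(A',b))$ the entry $M_{ab}$.

From now on, a \emph{list} is a nonempty subset of a palette, and a \emph{family} is a set of lists. A family $\cL'$ \emph{dominates} $\cL$ if every member of $\cL$ is contained in a member of $\cL'$. A \emph{box} $B$ for $G$ assigns to each vertex $v$ a list $B(v)$ within its palette. We write $\Sol(B)$ for the set of $M$-partitions with $\sigma(v)\in B(v)$ for all $v$. Boxes are compared and intersected vertex by vertex. If an operation produces an empty list, the result has no partitions and we discard it.

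For lists $X$ and $Y$, we identify $X\times Y$ with the corresponding submatrix of $M$, and define its \emph{star relation}
\begin{equation*}
H_{X,Y}=\set{(a,b)\in X\times Y: M_{ab}=*}\,.
\end{equation*}

\subsection{Constraint languages}

A \emph{constraint language} $\Gamma$ is a finite set of relations on a finite domain, which we take to include equality. The problem $\ncsp{\Gamma}$ is to count the assignments that satisfy a given conjunction of relations from $\Gamma$. A relation is \emph{pp-definable} if it is obtained from such a conjunction by existential quantification. We write $\Gamma^c$ for $\Gamma$ together with all the one-element unary relations, or \emph{constants}.

A binary relation $H$ is \emph{rectangular} if $(a,c),(a,d),(b,c)\in H$ implies $(b,d)\in H$. Equivalently, any two of its rows, regarded as sets, are equal or disjoint. Restricting the rows and columns preserves this property. A symmetric rectangular relation is a graph in which every component is an isolated vertex, a complete bipartite graph without loops, or a complete graph with all its loops.

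The language $\Gamma$ is \emph{strongly balanced}~\cite{DyeRic13} if the following holds for every pp-definable relation $R(\mathbf{x},\mathbf{y},\mathbf{z})$, where $\mathbf{x}$, $\mathbf{y}$ and $\mathbf{z}$ are tuples of variables. The matrix whose $(\mathbf{x},\mathbf{y})$ entry is the number of $\mathbf{z}$ satisfying $R$ becomes block-diagonal, with blocks of rank one, when its zero rows and columns are deleted and the others are suitably ordered.

\begin{theorem}[Bulatov~\cite{Bulato13}; Dyer and Richerby~\cite{DyeRic13}]\label{thm:csp}
If $\Gamma$ is strongly balanced, then $\ncsp{\Gamma}$ is in \fp and every pp-definable binary relation is rectangular. Otherwise, $\ncsp{\Gamma}$ is \numpc. Strong balance is decidable.\footnote{The decision procedure is justified in~\cite{DyeRic13} under the assumption $\fp\neq\nump$, without which the two cases have the same complexity. Our decidability statement is to be read in the same way.}
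\end{theorem}

\begin{theorem}[Bulatov and Dalmau~\cite{BulDal07}]\label{thm:constants}
For every $\Gamma$, we have $\ncsp{\Gamma^c}\leq\ncsp{\Gamma}$.
\end{theorem}

\begin{theorem}[Dyer and Greenhill~\cite{DyeGre00}]\label{thm:dg}
If the symmetric relation $H$ is not rectangular, then counting homomorphisms from simple graphs to $H$ is \numpc.
\end{theorem}

\section{Pure families}\label{sec:pure}

A submatrix is \emph{pure} if it does not contain both $0$ and $1$. A family $\cL$ is \emph{pure} if $X\times Y$ is pure for all $X,Y\in\cL$, including $X=Y$. A box is \emph{pure} if its lists form a pure family.

For a pure family $\cL$, we define a problem $\nstar{\cL}$. The input is a simple graph $J$, with a list from $\cL$ at each vertex. We must count the maps $\sigma$ which respect the lists and have $M_{\sigma(u)\sigma(v)}=*$ for every edge $uv$ of $J$.

\begin{lemma}\label{lem:box}
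Let $B$ be a pure box for $G$, with lists from $\cL$. Then $\Sol(B)$ is the solution set of an instance of $\nstar{\cL}$, which can be constructed in polynomial time.
\end{lemma}
\begin{proof}
Join $u$ and $v$ in $J$ if $B(u)\times B(v)$ contains the entry $1-G(u,v)$. In that case it does not contain the entry $G(u,v)$, so only its stars permit $G(u,v)$. In the other case, all its entries permit $G(u,v)$.
\end{proof}

The corresponding constraint language $\Gamma_\cL$ has as its domain the disjoint union of the members of $\cL$. It contains a unary relation for each member and, for all $X,Y\in\cL$, the relation $H_{X,Y}$ between the copies of $X$ and $Y$, unless that relation is empty.

\begin{lemma}\label{lem:star}
If $\cL$ is pure, then $\nstar{\cL}$, $\ncsp{\Gamma_\cL}$ and $\ncsp{\Gamma_\cL^c}$ are reducible to one another.
\end{lemma}
\begin{proof}
An instance of $\nstar{\cL}$ is an instance of $\ncsp{\Gamma_\cL}$, unless it calls for an empty relation, when the answer is zero. By Theorem~\ref{thm:constants}, it remains to show that $\ncsp{\Gamma_\cL}\leq\nstar{\cL}$. This follows from Theorem~\ref{thm:dg} if some $H_{X,X}$ is not rectangular, so suppose that they all are.

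Given an instance of $\ncsp{\Gamma_\cL}$, identify the variables joined by equalities and remove those in no constraint, which contribute a known factor. If the constraints confine a variable to two different members of $\cL$, the answer is zero. Otherwise, since $M$ is symmetric, all the constraints on a given pair of distinct variables are equivalent. Thus, we have an instance of $\nstar{\cL}$, except that some vertices may have loops.

Replace the loop at each such vertex $v$ by $t\geq1$ triangles, which are disjoint apart from $v$ and whose vertices all have the list $X$ of $v$. If $M_{aa}=*$, then $a$ lies in a complete component of $H_{X,X}$, of size $m$ say, and colouring $v$ with $a$ leaves $m^{2t}$ ways to colour the triangles. Otherwise, the component of $a$ is bipartite and there are none. So the new instance has $\sum_w N_ww^t$ solutions, where $\sum_wN_w$ is the number we want. Here $w$ ranges over products of squares of integers from $[q]$, with one factor for each loop. There are polynomially many such products, so we can find the $N_w$ by solving a Vandermonde system.
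\end{proof}

\subsection{Saturated families}

A pure family $\cL$ is \emph{saturated} if
\begin{enumerate}[label=(\alph*),nosep]
\item no member of $\cL$ is contained in another; and
\item every list $Y$ for which $\cL\cup\set{Y}$ is pure is contained in a member of $\cL$.
\end{enumerate}
Every pure family is dominated by a saturated one. To see this, add lists for as long as the family stays pure, and then keep only the maximal members.

We say that $M$ is \emph{balanced} if $\Gamma_\cL$ is strongly balanced for every saturated family $\cL$. This will be the criterion for the dichotomy.

\subsection{Closed families}

An intersection of saturated families need not be saturated, so we need a wider class. For $e\in\set{0,1}$ and $s\in D$, let
\begin{equation*}
N_e(s)=\set{a:(a,s)\text{ permits }e}\,,\qquad \Delta_e=\set{a:(a,a)\text{ permits }e}\,.
\end{equation*}
A pure family $\cL$ is \emph{closed} if there is a set $S\subseteq D$, whose members we call \emph{anchors}, such that
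\begin{enumerate}[label=(\alph*),nosep]
\item $X\times\set{s}$ is pure for all $X\in\cL$ and $s\in S$; and
\item every $X\in\cL$ is the intersection of a palette with some of the sets $\Delta_0$, $\Delta_1$, $N_0(s)$ and $N_1(s)$, where $s\in S$.
\end{enumerate}
A box is \emph{closed} if its lists form a closed family. If $\cL$ and $\cL'$ are closed, then so is the family of nonempty sets $X\cap X'$ with $X\in\cL$ and $X'\in\cL'$, as we see by uniting the two sets of anchors. Hence intersections of closed boxes are closed.

\begin{lemma}\label{lem:closed}
Every closed family $\cL$ is dominated by a saturated family $\cL^*$ such that $\nstar{\cL}\leq\nstar{\cL^*}$. The reduction also applies to instances in which some vertices have prescribed colours.
\end{lemma}
\begin{proof}
Let $S$ be the set of anchors. The family $\cL\cup\set{\set{s}:s\in S}$ is pure, so it is dominated by a saturated family $\cL^*$. For each $X\in\cL$, choose $X^*\in\cL^*$ containing it. Then $X$ is the intersection of $X^*$ with some sets of the form $N_e(s)$ or $\Delta_e$.

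Since $X^*\times\set{s}$ is pure, $X^*\cap N_e(s)$ is either $X^*$ or $\set{a\in X^*:M_{as}=*}$. We can impose the latter condition in $\Gamma_{\cL^*}^c$ by a star relation with a new variable fixed to $s$. Similarly, $X^*\cap\Delta_e$ is either $X^*$ or $\set{a\in X^*:M_{aa}=*}$, and we can impose the latter by a loop. Finally, $H_{X,Y}$ is a restriction of $H_{X^*,Y^*}$, and prescribed colours are constants. This gives a reduction to $\ncsp{\Gamma^c_{\cL^*}}$, and Lemma~\ref{lem:star} completes the proof.
\end{proof}

\begin{corollary}\label{cor:count}
Suppose that $M$ is balanced. Given a closed box $B$, we can compute $|\Sol(B)|$ in polynomial time, and find a member of $\Sol(B)$ if there is one.
\end{corollary}
\begin{proof}
There are only finitely many closed families. The count is given by Lemmas~\ref{lem:box}, \ref{lem:star} and~\ref{lem:closed} and Theorem~\ref{thm:csp}. To find a member, prescribe the colours one at a time, keeping the count positive.
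\end{proof}

The following construction supplies the closed families that we will use. A \emph{scheme} consists of palettes $A_1,\dots,A_k$, not necessarily distinct, and a symmetric array $c_{ij}\in\set{0,1}$ $(i,j\in[k])$. A \emph{vector} for the scheme is $\bL=(L_1,\dots,L_k)$, where $L_i\subseteq A_i$ may be empty. We order vectors by inclusion of their entries. Vectors $\bL$ and $\bL'$ are \emph{compatible} if every pair in $L_i\times L'_j$ permits $c_{ij}$, for all $i,j\in[k]$. A vector is \emph{admissible} if it is compatible with itself. The nonempty entries of an admissible vector form a pure family. Conversely, any pure family, written in some order, is an admissible vector for a suitable scheme.

\begin{lemma}\label{lem:maximal}
If $\bK$ is a maximal admissible vector with nonempty entries, then its entries form a closed family. Every pure box is contained in a closed box, which can be found in polynomial time.
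\end{lemma}
\begin{proof}
By maximality,
\begin{equation*}
K_i\ =\ A_i\,\cap\,\Delta_{c_{ii}}\cap\bigcap_{j\in[k]}\ \bigcap_{s\in K_j}N_{c_{ij}}(s)\,,
\end{equation*}
because any colour on the right could be added to $K_i$ without destroying admissibility. So we may take $K_1\cup\dots\cup K_k$ as the set of anchors. Given a pure box, write its distinct lists as an admissible vector and enlarge this to a maximal one.
\end{proof}

\section{The structure of the set of partitions}\label{sec:phases}

We call $M$ \emph{locally rectangular} if $H_{X,Y}$ is rectangular whenever $\set{X,Y}$ is a pure family.

\begin{lemma}\label{lem:local}
If $M$ is balanced, it is locally rectangular.
\end{lemma}
\begin{proof}
The family $\set{X,Y}$ is dominated by a saturated family $\cL$. So $H_{X,Y}$ is empty or is a restriction of a relation in $\Gamma_\cL$, which is rectangular by Theorem~\ref{thm:csp}.
\end{proof}

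For a family $\cL$ and a colour $s$ that lies in some member of $\cL$, let $\cL[s]$ be the union of all the members containing $s$. This is a list, since the palettes are disjoint. Taking these unions can destroy purity, but only in a very restricted way.

\begin{lemma}\label{lem:union}
Let $M$ be locally rectangular, let $\cL$ be pure, and let $s$ and $t$ lie in members of $\cL$. Then $\cL[s]\times\cL[s]$ is pure. If $\cL[s]\times\cL[t]$ is not pure, then either each of its rows is constant or each of its columns is constant.
\end{lemma}
\begin{proof}
Suppose that $\cL[s]\times\cL[t]$ is not pure, where possibly $s=t$. It is covered by the pure submatrices $X\times Y$ with $s\in X\in\cL$ and $t\in Y\in\cL$, which we call \emph{pieces}. Some piece contains a $0$ and some piece contains a $1$. Every piece contains the position $(s,t)$, so $M_{st}=*$.

Let $C$ be the set of values other than $*$ in $\cL[s]\times\set{t}$, and let $R$ be the set of such values in $\set{s}\times\cL[t]$. Suppose that $M_{xy}=e\neq*$, and consider a piece containing $(x,y)$. Its star relation is rectangular and contains $(s,t)$, so $M_{xt}$ and $M_{sy}$ cannot both be stars. As the piece is pure, one of them equals $e$. Therefore $C\cup R=\set{0,1}$.

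Any two positions $(x,t)$ and $(s,y)$ lie in a common piece, so no member of $C$ differs from a member of $R$. It follows that one of $C$ and $R$ is empty and the other is $\set{0,1}$. If $s=t$, then $C=R$ by the symmetry of $M$, and we have a contradiction. This proves the first statement.

For the second, suppose that $R=\emptyset$, the other case being symmetric. In each piece, row $s$ consists of stars. By rectangularity, every row of the piece consists of stars or has no stars. By purity, the row is then constant. So $M_{xy}=M_{xt}$ for all $x\in\cL[s]$ and $y\in\cL[t]$.
\end{proof}

Now let $\sigma$ be an $M$-partition of $G$, and let $\cL$ be a pure family whose members cover the colours used by $\sigma$. Define a box $B_{\sigma,\cL}$ by $B_{\sigma,\cL}(v)=\cL[\sigma(v)]$.

\begin{lemma}\label{lem:prune}
If $M$ is locally rectangular, we can find in polynomial time a pure box $B'$ with $\Sol(B')=\Sol(B_{\sigma,\cL})$.
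\end{lemma}
\begin{proof}
Write $B$ for $B_{\sigma,\cL}$. Form $B'(u)$ by deleting from $B(u)$ every colour $a$ for which there is a vertex $w\neq u$ such that no pair in $\set{a}\times B(w)$ permits $G(u,w)$. This loses no partitions. In particular, $\sigma$ survives, so no list becomes empty.

By Lemma~\ref{lem:union}, each $B(u)\times B(u)$ is pure. Suppose that $u\neq w$ and $B(u)\times B(w)$ is not pure. By the same lemma, we may assume that its rows are constant, exchanging $u$ and $w$ if necessary. All the rows with value $1-G(u,w)$ are then deleted, so $B'(u)\times B'(w)$ is pure.
\end{proof}

A set of $M$-partitions of $G$ is \emph{pure} if it is contained in $\Sol(B)$ for some pure box $B$. A \emph{phase} is a nonempty pure set which is maximal under inclusion. Every partition lies in a phase, since a box of singletons is pure. Let $\kappa$ be the number of pure families. This is a constant, at most $2^{2^q}$.

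\begin{lemma}\label{lem:phases}
Let $M$ be locally rectangular and let $\sigma$ be an $M$-partition of $G$. Every phase containing $\sigma$ equals $\Sol(B_{\sigma,\cL})$ for some pure family $\cL$. In particular, $\sigma$ lies in at most $\kappa$ phases.
\end{lemma}
\begin{proof}
Let $\Phi$ be such a phase, let $B$ be a pure box with $\Phi\subseteq\Sol(B)$, and let $\cL$ be the family of lists of $B$. We have $B(v)\subseteq\cL[\sigma(v)]$ for all $v$, so $\Phi\subseteq\Sol(B_{\sigma,\cL})$. The larger set is pure by Lemma~\ref{lem:prune}, so the two are equal.
\end{proof}

\begin{remark}
A partition may lie in exponentially many maximal pure \emph{boxes}, because its vertices may have independent choices between incomparable lists. The proof of Lemma~\ref{lem:prune} shows that the graph itself resolves these choices. This is why phases are defined as sets of partitions.
\end{remark}

\section{Constructing a cover}\label{sec:cover}

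To apply Lemma~\ref{lem:phases}, we need a supply of partitions from which to start. We obtain these from a covering by pure boxes. The next lemma is a variant of the purification procedure of~\cite{GGMRY15}, and its second case is the sparse--dense method of~\cite{FHKM03}. We give a proof in the form that we need.

\begin{lemma}\label{lem:cover}
Let $M$ be locally rectangular. Given $G$, we can construct in polynomial time a collection of pure boxes such that every $M$-partition of $G$ lies in at least one of them.
\end{lemma}
\begin{proof}
Let $G$ have $n$ vertices, and start with the box in which every list is a whole palette. We show how to replace a box $B$ which is not pure by polynomially many boxes that together contain $\Sol(B)$. In each new box, all the vertices having one particular list receive proper subsets of it, and the other vertices are unchanged. Give a list $X$ the weight $2^{q|X|}$. Each replacement decreases the total weight of the distinct lists in the box, so the depth of the recursion is bounded by a constant.

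In what follows, $X$ and $Y$ are lists of $B$, and $U$ and $W$ are the sets of vertices with lists $X$ and $Y$. We use the first case that applies.

\medskip\noindent\emph{Case 1: some row of some $X\times Y$ is not pure.} Here we allow $X=Y$. Let $M_{ab}=0$ and $M_{ab'}=1$, where $a\in X$ and $b,b'\in Y$. One new box deletes $a$ from the lists of all vertices in $U$. There is a further box for each $u\in U$, which covers the partitions that give $u$ the colour $a$. In this box, each $w\in W\setminus\set{u}$ loses $b$ if it is adjacent to $u$, and loses $b'$ otherwise. If $u\in W$, we give $u$ the list $\set{a}$, which is a proper subset of $Y$.

\medskip
If Case~1 does not apply, then all rows and columns of every $X\times Y$ are pure. For a given $X\times Y$ which is not pure, let $X_e$ be the set of its rows that contain $e$, and let $Y_e$ be the set of such columns. These four sets are nonempty, and $X_0\cap X_1=Y_0\cap Y_1=\emptyset$. Every entry $e$ lies in $X_e\times Y_e$.

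\medskip\noindent\emph{Case 2: some $X\times X$ is not pure.} Choose $b,b'\in X_0$ with $M_{bb'}=0$. The family $\set{X\setminus X_1}$ is pure. If there were a colour $a\in X\setminus(X_0\cup X_1)$, its star relation would contain $(a,a)$, $(a,b')$ and $(b,a)$ but not $(b,b')$. Hence $X=X_0\cup X_1$.

Next, suppose that $a\in X_0$ has $M_{aa}=*$. Choose $b\in X_0$ with $M_{ab}=0$, and any $a'\in X_1$. Then $\set{\set{a,a'},\set{a,b}}$ is a pure family, and $\set{a,a'}\times\set{a,b}$ has exactly three stars. This contradicts local rectangularity. So $H_{X_0,X_0}$ is a rectangular graph without loops, and is therefore bipartite. The same is true of $H_{X_1,X_1}$, by exchanging $0$ and $1$.

Given a partition in $\Sol(B)$, let $U_e$ be the set of vertices in $U$ with colours in $X_e$. We have shown that $G[U_0]$ and the complement of $G[U_1]$ are both bipartite. A graph which is bipartite and has bipartite complement has at most four vertices. So any two divisions of $U$ with this property differ on at most eight vertices, and there are at most $(n+1)^8$ of them. The same bound holds for each subset of $U$, so we can list the divisions by adding one vertex at a time and testing both extensions. For each division, we form a box by giving the vertices in $U_e$ the list $X_e$.

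\medskip\noindent\emph{Case 3: every $X\times X$ is pure, but some $X\times Y$ is not.} The family $\set{X\setminus X_1,Y}$ is pure, so the star relation of $(X\setminus X_1)\times Y$ is rectangular. Its columns in $Y_1$ consist of stars. Hence each of its columns consists of stars or has no stars, and the columns in $Y_0$ must consist of zeros. It follows that $X=X_0\cup X_1$ and that $X_0\times Y_0$ consists of zeros. By symmetry, $Y=Y_0\cup Y_1$ and $X_1\times Y_1$ consists of ones.

Given a partition in $\Sol(B)$, define $U_1$ as before, and let $N(w)$ be the set of neighbours in $U$ of a vertex $w\in W$. If $w$ has a colour in $Y_0$, then $N(w)\subseteq U_1$. If it has a colour in $Y_1$, then $N(w)\supseteq U_1$. So either $U_1=N(w)$ for some $w\in W$, or the vertices with colours in $Y_0$ are exactly those with $|N(w)|<|U_1|$. For each $w\in W$, we form a box that gives $N(w)$ the list $X_1$ and the rest of $U$ the list $X_0$. For each $k\in\set{0,\dots,n}$, we form a box that gives the vertices $w\in W$ with $|N(w)|<k$ the list $Y_0$ and the rest of $W$ the list $Y_1$.
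\end{proof}

\section{The dichotomy theorem}\label{sec:dichotomy}

\begin{theorem}\label{thm:main}
If $M$ is balanced, then $\npart{M}$ is in \fp. If it is not, then $\npart{M}$ is \numpc. Given $M$ and its palettes, it is decidable which case holds.
\end{theorem}
\begin{proof}
The first two statements are Lemmas~\ref{lem:algorithm} and~\ref{lem:hard} below. For the third, we list the finitely many saturated families and apply Theorem~\ref{thm:csp} to each of their languages.
\end{proof}

\subsection{The hardness reduction}

Fix a scheme, with palettes $A_i$ and array $c_{ij}$. A \emph{sorted graph} is a simple graph $J$ in which each vertex has a \emph{sort} from $[k]$. We write $J+J'$ for a disjoint union, and $tJ$ for the disjoint union of $t$ copies of $J$.

From $J$, we construct an input $G_J$ for $\npart{M}$ on the same vertex set. A vertex of sort $i$ has palette $A_i$. For distinct vertices $u$ and $v$ of sorts $i$ and $j$, we set
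\begin{equation*}
G_J(u,v)=\begin{cases}\,1-c_{ij}&\text{if $uv$ is an edge of $J$,}\\ \,c_{ij}&\text{otherwise.}\end{cases}
\end{equation*}
The \emph{image} of an $M$-partition of $G_J$ is the vector whose $i$th entry is the set of colours used on the vertices of sort $i$.

For an admissible vector $\bL$, let $Z_\bL(J)$ be the number of partitions whose image is contained in $\bL$. Every pair in $L_i\times L_j$ permits $c_{ij}$, so only the stars among them permit $1-c_{ij}$. Thus, $Z_\bL(J)$ counts the maps which give each vertex of sort $i$ a colour from $L_i$ and which send all edges of $J$ to stars. In particular,
\begin{equation}\label{eq:mult}
Z_\bL(J+J')=Z_\bL(J)\,Z_\bL(J')\,.
\end{equation}
Let $\Zadm(J)$ be the number of partitions of $G_J$ whose image is admissible. By inclusion--exclusion,
\begin{equation}\label{eq:adm}
\Zadm(J)=\sum_{\cT}(-1)^{|\cT|+1}Z_{\cap\cT}(J)\,,
\end{equation}
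where $\cT$ ranges over the nonempty sets of maximal admissible vectors.

\begin{lemma}\label{lem:adm}
For a fixed scheme, $\Zadm$ can be computed in polynomial time with an oracle for $\npart{M}$.
\end{lemma}
\begin{proof}
Given $J$, let $a_t$ be the number of $M$-partitions of $G_{tJ}$. Such a partition is a sequence of $t$ partitions of $G_J$ whose images are pairwise compatible. An inadmissible image is not compatible with itself, so it occurs at most once in the sequence. We classify the sequences by their set $\cE$ of inadmissible images. If $z_\bS$ is the number of partitions of $G_J$ with image $\bS$, then
\begin{equation}\label{eq:at}
a_t=\sum_{\cE}\,t(t-1)\cdots(t-|\cE|+1)\,\Big(\prod_{\bS\in\cE}z_\bS\Big)\,N_\cE(t-|\cE|)\,.
\end{equation}
The sum is over all sets of pairwise compatible inadmissible vectors, and we take $t$ larger than the total number of vectors, which is a constant. The term $N_\cE(m)$ counts the sequences of $m$ partitions for which the union of the images is admissible and is compatible with every member of $\cE$.

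The admissible vectors that are compatible with all of $\cE$ form a downward-closed set. Applying inclusion--exclusion to its maximal members, we express $N_\cE(m)$ as a sum of a bounded number of terms $\pm Z_\bL(J)^m$. For $\cE=\emptyset$, these terms and signs are the ones in~\eqref{eq:adm}.

Therefore $a_t=\sum_\lambda p_\lambda(t)\lambda^t$, where $\lambda$ ranges over the distinct positive values of the $Z_\bL(J)$ and each $p_\lambda$ is a rational polynomial of bounded degree. Every term of~\eqref{eq:at} with $\cE\neq\emptyset$ has a factor $t$, and so contributes nothing to $p_\lambda(0)$. It follows that
\begin{equation*}
\Zadm(J)=\sum_\lambda p_\lambda(0)\,\lambda\,.
\end{equation*}

The sequence $(a_t)$ satisfies a linear recurrence of bounded order. We obtain its minimal recurrence, by linear algebra, from a constant number of consecutive terms supplied by the oracle. The characteristic roots are the numbers $\lambda$ with $p_\lambda\neq0$. They are integers of polynomial length, so they can be found in polynomial time. A further linear system gives the polynomials $p_\lambda$.
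\end{proof}

\begin{lemma}\label{lem:hard}
If $M$ is not balanced, then $\npart{M}$ is \numpc.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:csp} and Lemma~\ref{lem:star}, there is a saturated family $\cL$ for which $\nstar{\cL}$ is \numpc. Among all such families, choose $\cL=\set{L_1,\dots,L_k}$ to maximise $\sum_i|L_i|$. Fix a scheme for which $\bL=(L_1,\dots,L_k)$ is admissible. Then computing $Z_\bL$ is precisely the problem $\nstar{\cL}$.

First, observe that an admissible vector $\bL'$ whose entries are the distinct members of a saturated family is maximal. Indeed, let $\bK\supseteq\bL'$ be admissible. Adding $K_i$ to the family preserves purity, so $L'_i\subseteq K_i\subseteq L'_j$ for some $j$. This forces $j=i$ and $K_i=L'_i$. In particular, $\bL$ is maximal, and $Z_\bL$ appears in~\eqref{eq:adm} with a positive sign.

We claim that it never appears with a negative sign. Suppose that $\bL'=\cap\cT$ and that $Z_{\bL'}(J)=Z_\bL(J)$ for every $J$. Taking $J$ to be a single vertex gives $|L'_i|=|L_i|$. Taking $J$ to be a single edge shows that $L'_i\times L'_j$ and $L_i\times L_j$ have the same number of stars. All their other entries are equal to $c_{ij}$. Hence
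\begin{equation}\label{eq:pattern}
L'_i\times L'_j\text{ contains }e\quad\Longleftrightarrow\quad L_i\times L_j\text{ contains }e\qquad(i,j\in[k],\ e\in\set{0,1}).
\end{equation}

The entries of $\bL'$ are nonempty, and they form a closed family $\cL'$, by Lemma~\ref{lem:maximal} and closure under intersection. Since $Z_{\bL'}=Z_\bL$, the problem $\nstar{\cL'}$ is \numpc. By Lemma~\ref{lem:closed}, $\cL'$ is dominated by a saturated family $\cL^*$ for which $\nstar{\cL^*}$ is also \numpc.

No member of $\cL^*$ can contain both $L'_i$ and $L'_j$, where $i\neq j$. If one did, we would have $A_i=A_j$, and $\cL'\cup\set{L'_i\cup L'_j}$ would be pure. By~\eqref{eq:pattern}, $\cL\cup\set{L_i\cup L_j}$ would then be pure, contradicting the saturation of $\cL$. So the sets $L'_i$ lie in distinct members of $\cL^*$, and
\begin{equation*}
\sum_{X\in\cL^*}|X|\ \geq\ \sum_i|L'_i|\ =\ \sum_i|L_i|\,.
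\end{equation*}
Our choice of $\cL$ forces equality, so the $L'_i$ are exactly the members of $\cL^*$. By the observation above, $\bL'$ is maximal. Thus $\cT=\set{\bL'}$, and its sign is positive. This proves the claim.

Now collect the equal functions in~\eqref{eq:adm}, to obtain $\Zadm=\sum_{i=1}^r m_if_i$, where the $f_i$ are distinct, $f_1=Z_\bL$ and $m_1>0$. Each $f_i$ is multiplicative, by~\eqref{eq:mult}, and takes the value $1$ on the empty graph. Distinct characters of a monoid are linearly independent (Dedekind's lemma). So there are fixed sorted graphs $J_1,\dots,J_r$ and rationals $\alpha_1,\dots,\alpha_r$ such that $\sum_j\alpha_jf_i(J_j)$ is $1$ for $i=1$ and is $0$ otherwise. Hence, for every $J$,
\begin{equation*}
\sum_{j=1}^r\alpha_j\,\Zadm(J+J_j)=m_1Z_\bL(J)\,.
\end{equation*}
By Lemma~\ref{lem:adm}, we have $\nstar{\cL}\leq\npart{M}$.
\end{proof}

\subsection{The counting algorithm}

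\begin{lemma}\label{lem:algorithm}
If $M$ is balanced, then $\npart{M}$ is in \fp.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:local}, $M$ is locally rectangular. Given $G$, construct the boxes of Lemma~\ref{lem:cover} and enlarge each to a closed box, using Lemma~\ref{lem:maximal}. By Corollary~\ref{cor:count}, we can discard those which contain no partition and find a partition $\sigma_j$ in each remaining box $C_j$. The set $\Sol(C_j)$ is pure, so it lies in a phase, and this phase contains $\sigma_j$. Thus, the phases that contain the $\sigma_j$ cover all the partitions of $G$.

We next find these phases. Fix $j$. For each pure family $\cL$ that covers the colours of $\sigma_j$, construct the pure box of Lemma~\ref{lem:prune} for $\sigma_j$ and $\cL$, and enlarge it to a closed box $B_\cL$. Each $\Sol(B_\cL)$ is a pure set containing $\sigma_j$. By Lemma~\ref{lem:phases}, every phase containing $\sigma_j$ is contained in one of these sets and, by maximality, is equal to it. So the phases containing $\sigma_j$ are exactly the maximal sets among the $\Sol(B_\cL)$.

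For closed boxes $B$ and $B'$, we have $\Sol(B)\subseteq\Sol(B')$ if, and only if, $|\Sol(B\cap B')|=|\Sol(B)|$. We can test this by Corollary~\ref{cor:count}, since $B\cap B'$ is closed. Hence we can select the maximal sets for each $j$, and then remove repetitions from the combined collection.

We now have polynomially many closed boxes $B_1,\dots,B_m$, whose sets of partitions are distinct phases and cover all the partitions of $G$. By Lemma~\ref{lem:phases}, no partition lies in more than $\kappa$ of them. So the number of $M$-partitions of $G$ is
\begin{equation*}
\sum_{\substack{I\subseteq[m]\\ 1\leq|I|\leq\kappa}}(-1)^{|I|+1}\,\Big|\Sol\Big(\bigcap_{i\in I}B_i\Big)\Big|\,.
\end{equation*}
This sum has polynomially many terms, and each can be computed by Corollary~\ref{cor:count}.
\end{proof}

\section{The effect of lists}\label{sec:lists}

In this section, $D$ is a single palette, so $\npart{M}$ is the problem without lists. The \emph{list problem} allows the input to confine each vertex to any subset of $D$. A sequence $X_1,\dots,X_k$ of lists is \emph{derectangularising} if its members form a pure family and the composition $H_{X_1,X_2}\circ\cdots\circ H_{X_{k-1},X_k}$ is not rectangular.

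\begin{theorem}[G\"obel, Goldberg, McQuillan, Richerby and Yamakami~\cite{GGMRY15}]\label{thm:ggmry}
The list problem for $M$ is \numpc if $M$ has a derectangularising sequence, and is in \fp otherwise.
\end{theorem}

Our examples will use matrices with only one saturated family.

\begin{lemma}\label{lem:unique}
Let $\cL$ be a pure family of disjoint lists whose union is $D$. Suppose that $\set{a,b}\times\set{a,b}$ is not pure whenever $a$ and $b$ lie in different members of $\cL$. Then $\npart{M}$ and $\nstar{\cL}$ are both in \fp or are both \numpc.
\end{lemma}
\begin{proof}
Every pure family is dominated by $\cL$, so $\cL$ is the only saturated family. By Theorems~\ref{thm:csp} and~\ref{thm:main} and Lemma~\ref{lem:star}, both problems are in \fp if $\Gamma_\cL$ is strongly balanced, and both are \numpc otherwise.
\end{proof}

\begin{theorem}\label{thm:lists}
If $|D|\leq5$, then $\npart{M}$ and the list problem for $M$ are both in \fp or are both \numpc. For every $q\geq6$, there is a matrix $M$ of order $q$ such that $\npart{M}$ is in \fp but the list problem is \numpc.
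\end{theorem}
\begin{proof}
We begin with the second statement. Let $T=\set{00,01,10,11}$ and $P=\set{p_0,p_1}$, and let
\begin{equation*}
M\ =\quad
\begin{array}{c|cccc|cc}
   &00&01&10&11&p_0&p_1\\ \hline
00 &0&0&*&*&*&0\\
01 &0&0&*&*&0&*\\
10 &*&*&0&0&*&0\\
11 &*&*&0&0&0&*\\ \hline
p_0&*&0&*&0&1&1\\
p_1&0&*&0&*&1&1
\end{array}
\end{equation*}
The family $\set{T,P}$ satisfies the hypothesis of Lemma~\ref{lem:unique}, because the diagonal is $0$ on $T$ and $1$ on $P$. The relation $H_{T,T}$ says that the first bits differ, $H_{T,P}$ says that the second bit equals the index of $p_i$, and $H_{P,P}$ is empty. So an instance of $\nstar{\set{T,P}}$ is a system of linear equations modulo~$2$, and $\npart{M}$ is in \fp.

Now let $T'=\set{00,01,10}$. The relation $H_{T',T'}\circ H_{T',P}$ contains $(10,p_0)$, $(10,p_1)$ and $(00,p_0)$, but not $(00,p_1)$. So $T',T',P$ is a derectangularising sequence, and the list problem is \numpc. For $q>6$, add a set $E$ of $q-6$ colours, with entries $1$ on $E\times T$ and $0$ on $E\times(E\cup P)$. Lemma~\ref{lem:unique} applies to $\set{T,P,E}$, and the new star relations are empty, so both conclusions still hold.

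For the first statement, let $|D|\leq5$. If $M$ is not balanced, both problems are \numpc by Theorem~\ref{thm:main}. So suppose that $M$ is balanced. By Theorems~\ref{thm:main} and~\ref{thm:ggmry}, it suffices to show that there is no derectangularising sequence. Suppose that $X_1,\dots,X_k$ is a shortest one, and let $\cL$ be a saturated family dominating its members. We have $k\geq3$ by Lemma~\ref{lem:local}, and clearly $|X_1|,|X_k|\geq2$.

For $1<j<k$, write the composition as $R\circ R'$, splitting it at $X_j$. Both factors are rectangular, since the sequence is shortest. Choose $(x,y),(x,y'),(x',y)\in R\circ R'$ with $(x',y')\notin R\circ R'$, and let $m_1,m_2,m_3\in X_j$ be their intermediate elements. If $m_1=m_2$, then $(m_3,y')\in R'$, by rectangularity. If $m_1=m_3$, then $(x',m_2)\in R$, similarly. Either of these gives $(x',y')\in R\circ R'$, and so does $m_2=m_3$. Therefore $|X_j|\geq3$.

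Suppose that every member of $\cL$ has at most three colours. Then $X_2,\dots,X_{k-1}$ belong to $\cL$. Enlarging $X_1$ and $X_k$ to members of $\cL$ only adds rows and columns to the composition. We obtain a relation which is pp-definable over $\Gamma_\cL$ and is not rectangular, contradicting Theorem~\ref{thm:csp}.

Hence some $X\in\cL$ has at least four colours. Every $X_i$ has at least two, so it meets $X$. If $X_i\not\subseteq X$, then $X\cup X_i=D$, and $D\times D$ is pure by Lemma~\ref{lem:union}. But then $\cL=\set{D}$ and $X=D$, which is absurd. So every $X_i$ is contained in $X$. As $H_{X,X}$ is rectangular, two colours of $X$ with a common neighbour in this graph have the same neighbours. Splitting the composition at $X_2$, we see that every nonempty row of $R\circ R'$ is a row of $R'$. These rows are pairwise equal or disjoint, so $R\circ R'$ is rectangular. This is the final contradiction.
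\end{proof}

\begin{remark}
Deleting the colour $11$ from the matrix of order six leaves a matrix whose only saturated family is $\set{T',P}$, and which is therefore not balanced. So tractability is not inherited by principal submatrices. This is why the algorithm cannot simply count the boxes of Lemma~\ref{lem:cover} separately.
\end{remark}

The example is a special case of a general encoding.

\begin{theorem}\label{thm:universal}
From any constraint language $\Gamma$, we can construct a matrix $M$ such that $\npart{M}$ and $\ncsp{\Gamma}$ are both in \fp or are both \numpc.
\end{theorem}
\begin{proof}
We may assume that the relations of $\Gamma$ are nonempty. Let $D$ be the disjoint union of the following sets, which form a family $\cL$. There is a copy $V$ of the domain of $\Gamma$. For each $R\in\Gamma$, of arity $r$ say, there is a copy $T_R$ of the set of tuples of $R$, and there are copies $P_{R,1},\dots,P_{R,r}$ of the domain.

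Among $V$ and the sets $T_R$, let $M$ be $0$ within each set and $1$ between different sets. Among the sets $P_{R,j}$, let it be $1$ within each set and $0$ between different sets. Put a star between the copies of the same value in $V$ and $P_{R,j}$, and between each tuple in $T_R$ and its $j$th coordinate in $P_{R,j}$. Let all remaining entries be $0$. Then $\cL$ satisfies the hypothesis of Lemma~\ref{lem:unique}, so it suffices to show that $\nstar{\cL}$ and $\ncsp{\Gamma}$ are reducible to each other.

Given an instance of $\ncsp{\Gamma}$, take a vertex with list $V$ for each variable and a vertex with list $T_R$ for each constraint using $R$. Join each constraint to its $j$th variable through a new vertex with list $P_{R,j}$. This preserves the number of solutions.

Conversely, an instance of $\nstar{\cL}$ has no solutions if one of its edges has an empty star relation. Otherwise, regard the vertices with lists $V$ and $P_{R,j}$ as variables, and replace each vertex with list $T_R$ by $r$ new variables constrained by $R$. Every edge then expresses an equality between two variables, so we have an instance of $\ncsp{\Gamma}$.
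\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have classified the problem of counting matrix partitions, for every matrix and every fixed collection of lists. The classification is decidable, and it agrees with the one for arbitrary lists on all matrices up to order five, but not beyond.

The exponent in our algorithm depends on $M$, through both the depth of the covering procedure and the constant $\kappa$. We have made no attempt to reduce it. Is there an algorithm for all balanced matrices whose exponent is an absolute constant?

A second question is the complexity of the criterion. Our procedure examines all the saturated families, and it would be interesting to know whether a more economical test exists.

A third question concerns weights. If edges and non-edges are weighted by two non-negative matrices, the partition function includes the likelihood of a graph in a stochastic block model. Our description of phases depends only on the zero entries. However, the pairs that we have treated as harmless would carry weights, so~\eqref{eq:mult} would fail and the hardness proof would need a new idea.

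Finally, one may ask about directed graphs or, more generally, about counting for the full constraint satisfaction problems of Feder and Hell~\cite{FedHel06}. The proof of Lemma~\ref{lem:union} uses the symmetry of $M$ and the fact that there are only two kinds of vertex pair. We do not know whether there is a dichotomy in this greater generality.

\end{document}
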